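\documentclass[draftcls,10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{\huge Efficient Distributed Sensor Localization in Random Environments without Triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a distributed algorithm that locates $M$ sensors in $\R^m$ from noisy distances, over links that fail at random and add noise. Each node stores only $O(m)$ numbers per neighbor. Every sensor whose location is determined by the distances converges to that location almost surely; no convex hull, triangulation, or clique condition is imposed. When all locations are determined and the Fisher information is nonsingular, the error asymptotically attains the Cram\'er-Rao bound of a fusion center that sees all the measurements. The core of the algorithm is a linear averaging iteration whose weights are learned from random fluctuations of the states. We prove that, on any connected network, it solves the full semidefinite relaxation of the localization problem to inverse polynomial accuracy in polynomial time. As a result, the transient is polynomial for strongly localizable networks, a class strictly larger than the one reached by barycentric coordinates. A polynomial transient for all localizable networks is impossible unless $\mathrm{NP}=\mathrm{RP}$.
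\end{abstract}

\section{Introduction}
Sensors that are deployed without positioning hardware must infer their locations from the distances to their neighbors and from a few anchors whose locations are known. In a large network they must do so with little memory, no fusion center, and unreliable links.

Khan, Kar, and Moura~\cite{KKM} solved this problem for \emph{triangulated} networks. In these, each sensor lies in a nondegenerate simplex formed by $m+1$ of its neighbors, and all distances among these $m+2$ nodes are measured. Their algorithm DILOC repeatedly replaces the state of a sensor by the barycentric combination of the states of those neighbors. Its stochastic version, DLRE, converges almost surely (a.s.) under link failures, channel noise, and distance errors, in general to a biased limit~\cite[Theorem~3]{KKM}. Their later algorithm DILAND~\cite{DILAND} removes the bias when the distance estimates are consistent.

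Two limitations remain. Many networks that are determined by their distances are not triangulated. Also, even the exact solution of the barycentric equations can have a variance that exceeds the Cram\'er-Rao bound by an arbitrary factor (Section~\ref{examples}). We remove both with one algorithm, Efficient Localization in Random Environments (ELRE). It needs no knowledge of the size of the network, the failure probabilities, or the channel noise level. Theorem~\ref{main} and Corollary~\ref{eff} establish the following.
\begin{enumerate}
\item With consistent distance estimates, every sensor whose location is determined by the distances is localized exactly, a.s. No algorithm can guarantee this for any other sensor.
\item If all locations are determined and the Fisher information per time slot, $J$, is nonsingular, the error covariance at time $t$ is $(1+o(1))J^{-1}/t$. Decentralization, link failures, and channel noise thus cost nothing to first order.
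\item If the network is strongly localizable, the time needed to reach this regime is polynomial in its size and condition numbers. Every triangulated network is strongly localizable.
\end{enumerate}

The main technical result is Theorem~\ref{lw}, which concerns a variant of DILOC with learned weights. The sensors add a small random dither to their states. The weight of a link goes up when the states at its ends are too far apart, and down when they are too close. The weights can become negative and are not bounded a priori, so the difficulty is to prove that the iteration stays stable. Once this is known, the empirical mean and covariance of the states nearly solve the semidefinite relaxation, although no node ever stores a matrix. Where the relaxation is not exact, ELRE falls back on a slow random search; Appendix~\ref{hard} shows that some slowness is unavoidable.

{\bf Brief review of the literature:} Linear localization methods are surveyed in~\cite{survey}. Diao, Lin, and Fu~\cite{ECHO} removed the convex hull assumption by using signed barycentric coordinates, and~\cite{Wu} gives a finite-time method in $\R^3$. Such coordinates are computed from groups of $m+2$ nodes with all mutual distances known.

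The semidefinite relaxation is due to Biswas and Ye~\cite{BY}, and So and Ye~\cite{SY} determined when it is exact. Distributed versions solve a weaker, edge-based relaxation~\cite{SL}, or pass matrices along a clique tree at a cost that depends on its width~\cite{Pak}. The method of~\cite{Xu} yields a global solution when its limit satisfies a duality relation. Distributed annealing~\cite{Sw} converges in distribution to global minima, but each agent stores the whole unknown vector. Refining a consistent estimate into an efficient one is classical~\cite{vdV}, and is done in~\cite{Zeng} for a single target with centralized data. Our refinement stage is the usual descent for multidimensional scaling~\cite{dL,CPH}.

The rule by which we learn the weights is the moment matching rule of Boltzmann machines~\cite{AHS}. Gaussian fields fitted to squared distances appear in~\cite{Law}, and Gaussian samples replace a semidefinite variable to save memory in~\cite{SNS}. The recursion closest to ours is the primal-dual Langevin method of Chamon, Karimi, and Korba~\cite{CKK}. Their theorem for equality constraints assumes a feasible distribution with a density, and a potential that is convex for all values of the multipliers. Neither holds here: our constraints are quadratic, and in the case of interest the only feasible distribution is a point mass. Our stability proof uses the Poisson equation method of stochastic approximation~\cite{BMP}.

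The paper has two parts. Sections~\ref{sec2} and~\ref{sec3} present and analyze the learning iteration over reliable links. Sections~\ref{sec4} and~\ref{sec5} do the same for ELRE in random environments. Section~\ref{sec6} concludes. The appendices treat barycentric networks and computational hardness.

\section{Distributed Sensor Localization with Learned Weights: DILOC-LW}\label{sec2}
\subsection{Preliminaries and Notation}
The set of nodes is $\Theta=\kappa\cup\Omega$, with anchors $\kappa\neq\varnothing$ and sensors $\Omega$, where $|\Omega|=M$ and $|\Theta|=N$. Node $k$ is located at the row vector $x_k^*\in\R^m$. The edge set $E$ consists of the pairs whose distance is measured; each such pair contains a sensor. We write $|\cdot|$ and $\ip{\cdot}{\cdot}$ for the Euclidean (Frobenius) norm and inner product, and $\|\cdot\|$ for the operator norm.

A \emph{configuration} is a matrix $X\in\R^{M\times m}$ with rows $x_l$, $l\in\Omega$. We always put $x_k=x_k^*$ for $k\in\kappa$. Orient each edge $e=(l,k)$ arbitrarily, and let $\Delta_eX=x_l-x_k$ and $d_e=|\Delta_eX^*|$. Let $b_e\in\R^M$ be the incidence vector of $e$ restricted to the sensors, so that $\Delta_eX-\Delta_eX'=b_e^T(X-X')$. For weights $w\in\R^E$, also written $w_{lk}=w_{kl}$, and for an $M\times M$ matrix $Y\succeq0$, define
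\[
L(w)=\sum_e w_eb_eb_e^T,\qquad r_e(X,Y)=|\Delta_eX|^2+b_e^TYb_e-d_e^2 .
\]
The distance equations are $r(X,0)=0$. Their \emph{semidefinite relaxation} is $r(X,Y)=0$, $Y\succeq0$. When all $d_e>0$, we let $R$ be the Jacobian of $X\mapsto(|\Delta_eX|)_e$ at $X^*$, viewing $X$ as a vector in $\R^{Mm}$.

{\bf Constants.} Let $\nu\geq2$ be an upper bound on $N$, $m$, and all $|x_k^*|$. The letter $K$ denotes a positive quantity that is at most $\nu^{c_0}$ for an absolute constant $c_0$. It may change from line to line, and it never depends on the parameter $n$ introduced below.

{\bf Localizability.} Sensor $l$ is \emph{identifiable} if $r(X,0)=0$ implies $x_l=x_l^*$. The relaxation is \emph{exact} if $r(X,Y)=0$ and $Y\succeq0$ imply $X=X^*$. A \emph{certificate} is a vector $\omega\in\R^E$ such that
\[
L(\omega)\succeq I,\qquad \sum_e\omega_eb_e\Delta_eX^*=0 .
\]
A network with a certificate is called \emph{strongly localizable}~\cite{SY}. With $h=X-X^*$, expanding the squares gives $\ip{\omega}{r(X,Y)}=\ip{h}{L(\omega)h}+\tr(L(\omega)Y)$. Hence
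\begin{equation}\label{cert}
|X-X^*|^2\leq|\omega|\,|r(X,Y)|\qquad\text{for all }Y\succeq0,
\end{equation}
and the relaxation is exact. Our algorithms are never given a certificate.

\subsection{The algorithm}
The following assumptions hold throughout.

{\bf (B0) Connectivity.} The graph $(\Theta,E)$ is connected.

{\bf (B1) Anchors.} Each anchor knows its own location.

{\bf (B2) Links.} The nodes share a clock, and the two ends of each edge can communicate in both directions.

Assumption (B2) asks for more links than DILOC uses, since in DILOC a sensor only listens to the vertices of its simplex. It holds when nodes that can range each other can also exchange messages.

\begin{lem}\label{coer}
We have $L(\one)\succeq M^{-2}I$, and $|X-X^*|^2+\tr Y\leq K(1+|r(X,Y)|)$ for all $X$ and all $Y\succeq0$.
\end{lem}
\begin{IEEEproof}
Each sensor is joined to an anchor by a path of at most $M$ edges. So $y_l^2\leq M\sum_e(b_e^Ty)^2$ for $y\in\R^M$, which gives the first claim. Therefore
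\[
|X-X^*|^2+\tr Y\leq M^2\sum_e\big(|\Delta_eX-\Delta_eX^*|^2+b_e^TYb_e\big)\leq2M^2\sum_e\big(r_e(X,Y)+2d_e^2\big).
\]
\end{IEEEproof}

The algorithm has one integer parameter $n$, which fixes
\[
\alpha=n^{-2},\qquad\beta=n^{-6},\qquad T=n^7,\qquad\delta=n^{-12}.
\]
Let $Q$ round each entry of its argument to a nearest point of the grid $\delta\mathbb{Z}\cap[-n,n]$. Suppose that both ends of edge $e$ hold the same estimate $\bar d_e$ of $d_e$. Starting from $X(0)=0$ and $w(0)=\one$, DILOC-LW performs, for $0\leq s<T$,
\begin{align}
x_l(s+1)&=Q\Big[x_l(s)-\alpha\sum_{k\sim l}w_{lk}(s)\big(x_l(s)-x_k(s)\big)+\sqrt{2\alpha}\,\xi_l(s)\Big],\quad l\in\Omega,\label{xup}\\
w_{lk}(s+1)&=w_{lk}(s)+\beta\big(|x_l(s)-x_k(s)|^2-\bar d_{lk}^{\,2}\big).\label{wup}
\end{align}
Here $k\sim l$ runs over the neighbors of $l$, and the entries of the $\xi_l(s)$ are independent uniform signs. The output is $\bar X=T^{-1}\sum_{s<T}X(s)$. A node needs $O(m)$ registers and operations per neighbor, and it transmits only its state.

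For the analysis, put $\bar Y=T^{-1}\sum_{s<T}(X(s)-\bar X)(X(s)-\bar X)^T\succeq0$. Summing~\eqref{wup} and using $\beta T=n$, we get
\begin{equation}\label{tele}
r_e(\bar X,\bar Y)=\frac1T\sum_{s<T}|\Delta_eX(s)|^2-d_e^2=\frac{w_e(T)-1}{n}+\bar d_e^{\,2}-d_e^2 .
\end{equation}
So it is enough to show that $|w(T)|$ is small compared with $n$.

\subsection{Examples}\label{examples}
Appendix~\ref{bary} shows that a network has a certificate whenever its barycentric equations, signed or not, have a unique solution. The converse fails. Take anchors at $(-4,0)$, $(0,4)$, $(4,0)$ and sensors at $(-1,2)$, $(1,2)$. Join each sensor to the other one and to its two nearest anchors. Each sensor is the centroid of its neighbors, so $\omega=\one$ is a certificate, and $R$ is injective. Yet no sensor belongs to a set of four nodes with all six distances known.

Barycentric equations can also waste information. Take anchors at $(\pm1,0)$ and $(0,1)$, and one sensor at $(0,y)$ with $0<y<1$. Measure each of the three distances $t$ times with independent $\mathcal{N}(0,1)$ errors, and average. The barycentric formula of~\cite{KKM} estimates $y$ by the height of the triangle with base $2$ and the two measured sides. The derivative of this height with respect to either side is $\sqrt{1+y^2}/(2y)$, so its asymptotic variance is $(1+y^2)/(2y^2t)$. The Cram\'er-Rao bound is $(1+y^2)/((1+3y^2)t)$. The ratio is unbounded as $y\to0$.

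\section{Convergence of DILOC-LW}\label{sec3}
Let $\varepsilon=|(\bar d_e^{\,2}-d_e^2)_e|$, and assume $\varepsilon\leq1$ in this section. Put $g_e(X)=|\Delta_eX|^2-\bar d_e^{\,2}$. If $L=L(w)\succ0$, the energy $\sum_ew_e|\Delta_eX|^2$ has a unique minimizer $X^\circ=X^\circ(w)$, and
\begin{equation}\label{force}
\sum_ew_eb_e\Delta_eX=L\,(X-X^\circ)\qquad\text{for all }X.
\end{equation}
For frozen weights, \eqref{xup} fluctuates around $X^\circ$ with covariance close to $L^{-1}$ in each coordinate. This suggests the mean field $G$ and the set $\W$ given by
\[
G_e(w)=g_e(X^\circ)+m\,b_e^TL^{-1}b_e,\qquad\Phi=|G|^2,\qquad
\W=\{w: L(w)\succ0,\ \Phi(w)\leq\Phi(\one)+1\}.
\]
The next lemma shows that the mean field does not increase $\Phi$, and that a bound on $\Phi$ keeps $L$ uniformly positive definite however large the weights are.

\begin{lem}\label{field}
If $L(w)\succ0$, then $\ip{\nabla\Phi(w)}{G(w)}\leq0$. Moreover, there is $K_1\leq K$ such that, on the $1/K_1$-neighborhood $\W^+$ of $\W$, we have $L\succ0$, and $L^{-1}$, $X^\circ$, $\Phi$ and their first two derivatives are bounded by $K$.
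\end{lem}
\begin{IEEEproof}
Differentiating $\sum_ew_eb_e\Delta_eX^\circ=0$ and $LL^{-1}=I$ gives
\begin{equation}\label{der}
\frac{\partial X^\circ}{\partial w_f}=-L^{-1}b_f\Delta_fX^\circ,\qquad
\frac{\partial L^{-1}}{\partial w_f}=-L^{-1}b_fb_f^TL^{-1}.
\end{equation}
Consequently
\[
-\frac{\partial G_e}{\partial w_f}=2\ip{\Delta_eX^\circ}{\Delta_fX^\circ}\,b_e^TL^{-1}b_f+m\,(b_e^TL^{-1}b_f)^2 .
\]
The matrix on the right is a sum of entrywise products of Gram matrices, so it is positive semidefinite. This proves the first claim.

By minimality, $\sum_e|\Delta_eX^\circ(\one)|^2\leq\sum_ed_e^2$. With Lemma~\ref{coer} this gives $\Phi(\one)\leq K$. For $w\in\W$ we then have $|r(X^\circ,mL^{-1})|\leq|G|+\varepsilon\leq K$, and Lemma~\ref{coer} yields $|X^\circ|+\tr L^{-1}\leq K$. If $|w'-w|\leq1/K_1$ with $K_1$ large enough, then $L(w')\succeq L(w)/2$. By~\eqref{force},
\[
L(w')\big(X^\circ(w)-X^\circ(w')\big)=\sum_e(w'_e-w_e)\,b_e\Delta_eX^\circ(w),
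\]
so $|X^\circ(w')|\leq K$. Finally, by~\eqref{der}, the derivatives in question are polynomials of bounded degree in $L^{-1}$, $X^\circ$, $\bar d$, and the anchor locations, in which $w$ does not otherwise appear.
\end{IEEEproof}

The weights are driven by $g(X(s))$, not by $G(w(s))$. We absorb the difference in a quadratic correction to $\Phi$. For $w\in\W^+$ with $\alpha L\preceq I$, put
\begin{gather*}
A=I-\alpha L,\qquad c=\nabla\Phi(w),\qquad C=L(c),\qquad a=2\sum_ec_eb_e\Delta_eX^\circ,\\
S=\alpha\sum_{j\geq0}A^jCA^j,\qquad \varphi(Z,w)=\ip{L^{-1}a}{Z}+\ip{Z}{SZ}.
\end{gather*}

\begin{lem}\label{corr}
The coefficients $L^{-1}a$ and $S$ are bounded by $K$. They change by at most $K|w'-w|$ between two such points $w,w'$ joined by a segment in $\W^+$. For every $X$, with $Z=X-X^\circ(w)$ and $\xi$ a matrix of independent uniform signs,
\begin{equation}\label{pois}
\E\,\varphi(AZ+\sqrt{2\alpha}\,\xi,w)-\varphi(Z,w)\leq-\alpha\ip{c}{g(X)}+K\alpha^2 .
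\end{equation}
\end{lem}
\begin{IEEEproof}
By Lemma~\ref{field}, $L^{-1}a$ and $C$ are bounded by $K$ and are $K$-Lipschitz on the segment. Since $0\preceq A\preceq(1-\alpha/K)I$, the matrix $S$ is the unique solution of $S-ASA=\alpha C$, and the linear map $C\mapsto S$ has norm at most $K$. With primes for the values at $w'$,
\[
(S'-S)-A(S'-S)A=\alpha(C'-C)+A'S'A'-AS'A .
\]
The right side has norm at most $K\alpha|w'-w|$, so $|S'-S|\leq K|w'-w|$.

The left side of~\eqref{pois} equals $-\alpha\big(\ip aZ+\ip Z{CZ}-2m\tr S\big)$. Expanding $g$ about $X^\circ$, and summing the series for $S$ under the trace, we find
\begin{align*}
\ip c{g(X)}&=\ip cG+\ip aZ+\ip Z{CZ}-m\tr(CL^{-1}),\\
2\tr S&=2\tr\big(CL^{-1}(2I-\alpha L)^{-1}\big)=\tr(CL^{-1})+\alpha\tr\big(C(2I-\alpha L)^{-1}\big).
\end{align*}
So the left side of~\eqref{pois} is $-\alpha\ip c{g(X)}+\alpha\ip cG+m\alpha^2\tr(C(2I-\alpha L)^{-1})$. Now use $\ip cG\leq0$ and $2I-\alpha L\succeq I$.
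\end{IEEEproof}

We will use Azuma's inequality: if $D_j$ are martingale differences with $|D_j|\leq u_j$, then $\mathbb{P}(\sum D_j\geq z)\leq\exp(-z^2/(2\sum u_j^2))$ for $z>0$.

\begin{theorem}[DILOC-LW convergence]\label{lw}
On any connected network, if $\varepsilon\leq1$ and $n\geq K$, then with probability at least $1-e^{-n/K}$,
\begin{equation}\label{res}
|r(\bar X,\bar Y)|\leq Kn^{-1/2}+3\varepsilon .
\end{equation}
If $\omega$ is a certificate, then $|\bar X-X^*|^2\leq|\omega|(Kn^{-1/2}+3\varepsilon)$ on the same event. If the relaxation is exact, then $\bar X\to X^*$ a.s. as $n\to\infty$ with $\varepsilon\to0$.
\end{theorem}
\begin{IEEEproof}
Let $Z(s)=X(s)-X^\circ(w(s))$. Call the time $s$ \emph{regular} if
\[
w(s)\in\W,\qquad|Z(s)|^2\leq n,\qquad|w(s)|\leq3n .
\]
Time $0$ is regular, and $|Z(0)|\leq K$. Let $\tau$ be the minimum of $T$ and the first time that is not regular. We show that, with the stated probability, all times $s\leq\tau$ are regular. This forces $\tau=T$.

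Fix $s<\tau$ and drop the argument $s$. Since $|g(X)|\leq Kn$, we have $|w(s+1)-w|\leq K\beta n$. So the segment from $w$ to $w(s+1)$ lies in $\W^+$, and on it $\|L\|\leq Kn\leq1/\alpha$. By~\eqref{force}, the argument of $Q$ in~\eqref{xup} is $X^\circ+Z^+$, where $Z^+=AZ+\sqrt{2\alpha}\,\xi$. As $|Z^+|\leq\sqrt n+1$, the entries of $X^\circ+Z^+$ lie in $[-n,n]$, and rounding moves it by at most $K\delta$. Lemma~\ref{field} then gives
\begin{equation}\label{step}
|Z(s+1)-Z^+|\leq K\beta n .
\end{equation}

\emph{Step 1: the fluctuations.} Put $D_s=2\sqrt{2\alpha}\ip{AZ}{\xi}$ for $s<\tau$, and $D_s=0$ otherwise. These are martingale differences with $|D_s|\leq K\sqrt{\alpha n}$. From $A^2\preceq A$ and~\eqref{step},
\begin{equation}\label{zrec}
|Z(s+1)|^2\leq|Z|^2-\alpha\ip Z{LZ}+K\alpha+D_s,\qquad s<\tau .
\end{equation}
Choose $\mu\in[1/K,1]$ with $L\succeq\mu I$ on $\W$. Iterating~\eqref{zrec} gives, for $s\leq\tau$,
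\[
|Z(s)|^2\leq K+\sum_{j<s}(1-\alpha\mu)^{s-1-j}D_j .
\]
For fixed $s$, the squared bounds on the terms of this sum add up to at most $Kn$. By Azuma's inequality and a union bound over $s\leq T$, we have $|Z(s)|^2\leq K+n/2\leq n$ for all $s\leq\tau$, except with probability $Te^{-n/K}$.

\emph{Step 2: the size of the weights.} Except with probability $e^{-n/K}$, we have $\sum_{s<T}D_s\leq\alpha T$. Summing~\eqref{zrec} then gives $\sum_{s<\tau}\ip Z{LZ}\leq KT$. The energy of $X^\circ$ is at most that of $X^*$, so
\[
\ip w{g(X)}=\ip Z{LZ}+\ip w{g(X^\circ)}\leq\ip Z{LZ}+\ip w{g(X^*)}\leq\ip Z{LZ}+\varepsilon|w| .
\]
Let $W=\max_{s\leq\tau}|w(s)|$. Squaring~\eqref{wup} and summing over $s$,
\[
W^2\leq|E|+K\beta T+2\beta T\varepsilon W+K\beta^2n^2T\leq Kn+2\varepsilon nW .
\]
Hence
\begin{equation}\label{wb}
W\leq K\sqrt n+2\varepsilon n\leq3n .
\end{equation}

\emph{Step 3: stability.} For $s\leq\tau$, let $V_s=\Phi(w(s))+(\beta/\alpha)\varphi(Z(s),w(s))$. The second term is at most $Kn^{-3}$ in absolute value. For $s<\tau$, Taylor's formula, Lemma~\ref{corr}, and~\eqref{step} give
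\begin{align*}
\Phi(w(s+1))-\Phi(w)&\leq\beta\ip c{g(X)}+K\beta^2n^2,\\
\varphi(Z(s+1),w(s+1))-\varphi(Z,w)&\leq-\alpha\ip c{g(X)}+K\alpha^2+K\beta n^2+D'_s .
\end{align*}
Here $D'_s$ is $\varphi(Z^+,w)$ minus its conditional mean given the past, so $|D'_s|\leq K\sqrt{\alpha n}$. Put $D'_s=0$ for $s\geq\tau$. The terms in $\ip c{g(X)}$ cancel, which leaves
\[
V_{s+1}-V_s\leq Kn^{-8}+n^{-4}D'_s .
\]
Over $T$ steps the first term adds up to at most $K/n$, and the squared bounds on the second add up to at most $Kn^{-2}$. So, except with probability $Te^{-n/K}$, we have $\Phi(w(s))\leq\Phi(\one)+1/2+K/n$ for all $s\leq\tau$. Since $w(s)\in\W^+$, it follows that $w(s)\in\W$.

The three exceptional events have total probability at most $e^{-n/K}$, after enlarging $K$. Outside them $\tau=T$, and~\eqref{res} follows from~\eqref{tele} and~\eqref{wb}. The second claim is~\eqref{cert}. For the last one, \eqref{res} holds a.s. for all large $n$ by the Borel-Cantelli lemma. Then $(\bar X,\bar Y)$ is bounded by Lemma~\ref{coer}, and each of its limit points solves the relaxation.
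\end{IEEEproof}

\section{Localization in Random Environments: Assumptions and Algorithm}\label{sec4}
Time is now divided into slots $t=1,2,\ldots$, and each link carries one real symbol per slot in each direction. Let $\mathcal{F}_t$ be the history through slot $t$, including the symbols chosen for slot $t+1$.

{\bf (C1) Distance estimates.} At time $t$, one end of each edge $e$ holds an estimate $\bar d_e(t)\geq0$ of $d_e$ and a confidence $\lambda_e(t)\in[1/\nu,\nu]$. We write $\zeta(t)=\bar d(t)-d$ and $\Lambda(t)=\operatorname{diag}(\lambda_e(t))$. Typically $\bar d_e(t)$ is the mean of $t$ measurements, and $1/\lambda_e(t)$ estimates the variance of one of them.

{\bf (C2) Link failures.} The link from $k$ to $l$ is active in slot $t$ when the binary variable $\chi_{lk}(t)$ equals $1$. We assume $\mathbb{P}(\chi_{lk}(t)=1\mid\mathcal{F}_{t-1})\geq q>0$.

{\bf (C3) Channel noise.} If $k$ sends $u$, then $l$ receives $\chi_{lk}(t)(u+v_{lk}(t))$. Given $\mathcal{F}_{t-1}$ and $\chi_{lk}(t)$, the noise $v_{lk}(t)$ has mean zero and variance at most $\sigma^2$.

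{\bf (C4) Private randomness.} The random numbers drawn by the nodes are independent of the data in (C1).

Conditions (C2) and (C3) include the independent failures and noise of~\cite{KKM,DILAND}. From now on, $\nu$ also bounds $1/q$ and $\sigma$.

{\bf Signalling.} Unlike DLRE, the algorithm encodes its messages. A grid number is sent as $O(\log n)$ bits. A bit $u=\pm1$ is repeated for $n^2$ slots. The receiver clips each received symbol to $[-\sqrt n,\sqrt n]$ and takes the sign of the sum. An invalid word is read as $0$. In one \emph{round}, each node sends at most $m$ grid numbers to each neighbor.

{\bf Efficient Localization in Random Environments (ELRE).} Epoch $n$ occupies the slots $n^{11}<t\leq(n+1)^{11}$ and has four stages.
\begin{enumerate}
\item \emph{Set-up.} The anchor locations and the numbers $\bar d_e(n^{11})$, $\lambda_e(n^{11})$ are rounded by $Q$ and sent across the edges. In the next three stages all nodes use these rounded values.
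\item \emph{Learning.} The nodes run DILOC-LW with parameter $n$.
\item \emph{Selection.} The nodes examine $n+2$ candidates in turn: $0$, $Q\bar X$, and $n$ configurations whose entries are independent standard Gaussians rounded by $Q$. The score of a candidate $X$ is $Q\rho(X)$, where
\[
\rho(X)=\max_e\big||\Delta_eX|-\bar d_e\big| .
\]
To compute it, each node takes the rounded maximum over its own edges. Then, for $n$ rounds, it replaces its value by the maximum over itself and its neighbors. For $n\geq N$, all nodes obtain the score. Each sensor keeps its row of the first candidate with the least score. Call this candidate $X^0$.
\item \emph{Refinement.} Starting from $X^0$, the nodes perform $n^2$ steps of
\[
X\leftarrow Q\Big[X-\frac1n\Gamma(X)\Big],\qquad
\Gamma(X)=\sum_e\lambda_eb_e\Big(\Delta_eX-\bar d_e\frac{\Delta_eX}{|\Delta_eX|}\Big),
\]
with $0/0=0$. Row $l$ of $\Gamma(X)$ involves only $l$ and its neighbors. Call the result $\widehat X_n$.
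\end{enumerate}
An epoch uses $O(n^7)$ rounds, hence $O(mn^9\log n)$ slots, and at least $11n^{10}$ slots are available. The epochs that are too short, all of which have $n\leq K$, return $0$. The estimate $\widehat X(t)$ is the output of the last completed epoch $n$. We write $t'=n^{11}$ for the time at which that epoch read its data, so $t'/t=1-O(t^{-1/11})$. A node stores $O(m)$ numbers per neighbor, and every transmitted symbol is $\pm1$.

\section{ELRE: A.S.~Convergence and Efficiency}\label{sec5}
\begin{theorem}[ELRE convergence]\label{main}
Assume (B0)--(B2) and (C1)--(C4).

(a) If $\bar d(t)\to d$ a.s., then $\widehat x_l(t)\to x_l^*$ a.s. for every identifiable sensor $l$.

(b) Suppose that all sensors are identifiable, all $d_e>0$, and $R$ is injective. Let $\nu$ also bound all $1/d_e$ and $\|(R^TR)^{-1}\|$. There is $K_*<\infty$ such that, for each $t\geq K_*$, with probability at least $1-\exp(-t^{1/11}/K_*)$,
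\begin{equation}\label{lin}
\big|\widehat X(t)-X^*-J^{-1}R^T\Lambda\zeta\big|\leq K_*\Big(\min\{|\zeta|,|\zeta|^2\}+\frac1t\Big),
\end{equation}
where $\zeta=\zeta(t')$, $\Lambda=\Lambda(t')$, and $J=R^T\Lambda R$.

(c) If in addition the network has a certificate $\omega$, then (b) holds with $K_*\leq(\nu+|\omega|)^{c_1}$, where $c_1$ is an absolute constant.
\end{theorem}

The proof needs two lemmas. The first disposes of the channel.

\begin{lem}\label{chan}
For $n\geq K$, all bits of epoch $n$ are decoded correctly with probability at least $1-e^{-n/K}$.
\end{lem}
\begin{IEEEproof}
Let $u$ be the bit sent, $y$ a received symbol, and $\psi(y)$ its clipped value. Since $|y-\psi(y)|\leq y^2/\sqrt n$, the conditional mean of $u\psi(y)$ on an active link is at least $1-(1+\sigma^2)/\sqrt n\geq1/2$. On a failed link, $y=0$. Hence $\E[u\psi(y)\mid\mathcal{F}_{t-1}]\geq q/2$. Azuma's inequality, with $n^2$ differences bounded by $2\sqrt n$, bounds the probability of a wrong bit by $e^{-q^2n/32}$. An epoch has at most $Kn^8$ bits.
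\end{IEEEproof}

We may therefore analyze the error-free epoch that has the same data and the same private randomness. It agrees with the actual epoch except with probability $e^{-n/K}$. Fix $n\geq K$, and let $\rho^*(X)=\max_e\big||\Delta_eX|-d_e\big|$, computed with the true anchors. For all $X$,
\begin{equation}\label{rho}
\begin{gathered}
|\rho(X)-\rho^*(X)|\leq|\zeta|+K\delta,\qquad\rho^*(X)\leq2|X-X^*|,\\
|r(X,0)|\leq K\rho^*(X)(1+\rho^*(X)),\qquad|X-X^*|\leq K(1+\rho^*(X)).
\end{gathered}
\end{equation}
The first three bounds follow from the definitions, and the last from Lemma~\ref{coer}.

The first candidate has $\rho(0)\leq n$, and any candidate that displaces it has a score below $n$. So $\rho(X^0)\leq n$, and hence $\rho(X^0)\leq\rho(X)+\delta$ for every candidate $X$. If $\eta_n$ is the distance from $X^*$ to the nearest candidate, we obtain
\begin{equation}\label{sel}
\rho^*(X^0)\leq2\eta_n+2|\zeta|+K\delta,\qquad\eta_n\leq|X^*|\leq K .
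\end{equation}

\begin{lem}\label{ref}
(i) We have $\rho^*(\widehat X_n)\leq K(\eta_n+|\zeta|+\delta)$.

(ii) Under the hypotheses of Theorem~\ref{main}(b), there is $\varrho\geq1/K$ such that, if $|X^0-X^*|\leq\varrho$ and $|\zeta|\leq\varrho$, then
\[
|\widehat X_n-X^*-J^{-1}R^T\Lambda\zeta|\leq K(|\zeta|^2+n^{-11}).
\]
\end{lem}
\begin{IEEEproof}
(i) Let $F(X)=\frac12\sum_e\lambda_e(|\Delta_eX|-\bar d_e)^2$, formed with the rounded data. The inequality $|y+z|\geq|y|+\ip{y/|y|}{z}$, together with $\bar d_e\geq0$ and $L(\lambda)\preceq nI$, gives
\[
F(X+U)\leq F(X)+\ip{\Gamma(X)}{U}+\tfrac n2|U|^2 .
\]
A refinement step minimizes the right side over the grid points $X+U$. As $X$ is itself a grid point, $F$ does not increase. Therefore $\rho(\widehat X_n)\leq K\rho(X^0)$, and the claim follows from~\eqref{rho} and~\eqref{sel}.

(ii) Regard $\Gamma$ as a function of $X$, the distances, the anchors, and $\lambda\in[1/(2\nu),2\nu]^E$. When the first three are within $1/K$ of their true values, all $|\Delta_eX|\geq1/(2\nu)$, so the first two derivatives of $\Gamma$ are bounded by $K$. At the true values $\Gamma$ vanishes, and its linear part in $(X,\bar d)$ is $J(X-X^*)-R^T\Lambda\zeta$. Put $z=X-X^*-J^{-1}R^T\Lambda\zeta$. By Taylor's formula, there is $K_2\in[1,K]$ such that
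\[
|\Gamma(X)-Jz|\leq K_2(|z|^2+|\zeta|^2+\delta)\qquad\text{if }|z|,|\zeta|\leq1/K_2,
\]
where $\delta$ accounts for the rounding of the data. Also $\mu I\preceq J\preceq nI$ with $\mu=\nu^{-2}$. So, if $|z|\leq\mu/(2K_2)$, the next iterate satisfies
\[
|z^+|\leq\Big(1-\frac{\mu}{2n}\Big)|z|+\frac Kn\big(|\zeta|^2+n\delta\big).
\]
For a small enough $\varrho\geq1/K$ and for $n\geq K$, the initial $z$ lies in the ball $|z|\leq\mu/(2K_2)$, and this inequality keeps it there. After $n^2$ steps, $|z|\leq e^{-\mu n/2}+K(|\zeta|^2+n\delta)$. Finally, $e^{-\mu n/2}\leq n^{-11}=n\delta$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{main}]
For $0<\eta\leq1$, let $\pi(\eta)>0$ be the probability that a standard Gaussian configuration lies within $\eta/2$ of $X^*$. Once $K\delta\leq\eta/2$, the random candidates ensure that
\begin{equation}\label{rand}
\mathbb{P}(\eta_n>\eta)\leq(1-\pi(\eta))^n .
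\end{equation}

(a) By Lemma~\ref{chan}, \eqref{rand}, and the Borel-Cantelli lemma, a.s. all but finitely many epochs are error-free and $\eta_n\to0$. Lemma~\ref{ref}(i) gives $\rho^*(\widehat X_n)\to0$. By~\eqref{rho}, the sequence $\widehat X_n$ is bounded, and each of its limit points $X$ satisfies $r(X,0)=0$. Row $l$ of such an $X$ is $x_l^*$ if $l$ is identifiable.

(b) Let
\[
\gamma=\min\big\{1,\ \inf\{\rho^*(X):|X-X^*|\geq\varrho\}\big\}.
\]
This is positive, because $\rho^*$ is continuous, tends to infinity with $|X|$, and vanishes only at $X^*$. Fix $0<\theta\leq\min\{\varrho,\gamma/8\}$, and take $n\geq K/\gamma$.

If $|\zeta|\leq\theta$ and $\eta_n\leq\gamma/8$, then~\eqref{sel} gives $\rho^*(X^0)<\gamma$. So $|X^0-X^*|<\varrho$, and Lemma~\ref{ref}(ii) gives~\eqref{lin}. If $|\zeta|>\theta$, then Lemma~\ref{ref}(i) and~\eqref{rho} bound the left side of~\eqref{lin} by
\[
K(1+|\zeta|)\leq2K\theta^{-2}\min\{|\zeta|,|\zeta|^2\}.
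\]
Thus~\eqref{lin}, with constant $K\theta^{-2}$, can fail only through a decoding error or on the event
\begin{equation}\label{bad}
\{|\zeta|\leq\theta,\ \eta_n>\gamma/8\}.
\end{equation}
Since $n\geq t^{1/11}/2$, Lemma~\ref{chan} and~\eqref{rand} complete the proof of (b).

(c) If $|X-X^*|\geq\varrho$ and $\rho^*(X)\leq1$, then~\eqref{cert} and~\eqref{rho} give $\varrho^2\leq K|\omega|\rho^*(X)$. Hence $1/\gamma\leq K(1+|\omega|)$.

We now bound the probability of~\eqref{bad} using the candidate $Q\bar X$. Condition on the data, with $|\zeta|\leq\theta\leq1/K$. Apply Theorem~\ref{lw} to the network that has the true sensor locations and the rounded anchors. For it, $\varepsilon\leq K(\theta+\delta)\leq1$. On the event~\eqref{res}, Lemma~\ref{coer} gives $|\bar X|\leq K$, so restoring the true anchors changes the residual by at most $K\delta$. By~\eqref{cert}, with probability at least $1-e^{-n/K}$,
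\[
|Q\bar X-X^*|^2\leq K_3(1+|\omega|)(n^{-1/2}+\theta)
\]
for some $K_3\leq K$. The right side is at most $(\gamma/8)^2$ if both $\theta$ and $n^{-1/2}$ are at most $\gamma^2/(128K_3(1+|\omega|))$. All requirements on $1/\theta$ and $n$ are now polynomial in $\nu+|\omega|$, which proves (c).
\end{IEEEproof}

\begin{cor}[Efficiency]\label{eff}
Under the hypotheses of Theorem~\ref{main}(b), suppose that $\Lambda(t)\to\Lambda_*$ in probability and $\sqrt t\,\zeta(t)\Rightarrow\mathcal{N}(0,\Lambda_*^{-1})$. Let $J_*=R^T\Lambda_*R$. Then
\[
\sqrt t\,\big(\widehat X(t)-X^*\big)\Rightarrow\mathcal{N}(0,J_*^{-1}).
\]
If $t|\zeta(t)|^2$ is uniformly integrable, the second moments also converge. In particular, $t\,\E|\widehat X(t)-X^*|^2\to\tr J_*^{-1}$.
\end{cor}
\begin{IEEEproof}
Multiply~\eqref{lin} by $\sqrt t$. The right side tends to zero in probability. Since $t'/t\to1$, the linear term converges in law to a centered Gaussian with covariance $J_*^{-1}R^T\Lambda_*RJ_*^{-1}=J_*^{-1}$. Where~\eqref{lin} holds, $t|\widehat X(t)-X^*|^2$ is at most a constant times $1+t'|\zeta(t')|^2$. Where it fails, this quantity is at most $Ktn^2$, because $\widehat X(t)$ lies on the grid, and its contribution to the mean tends to zero. This gives uniform integrability.
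\end{IEEEproof}

We close by discussing how sharp these statements are.

{\bf Geometry.} If sensor $l$ is not identifiable, two configurations with different $x_l$ have the same distances. When the law of the observations depends only on the distances, no algorithm converges to the right location under both. So part (a) covers every sensor that can be localized at all. Its hypothesis on $\bar d(t)$ is the one used by DILAND.

{\bf Variance.} Suppose that each slot supplies one independent measurement per edge, from a family that is differentiable in quadratic mean and has Fisher information $(\Lambda_*)_{ee}$ about $d_e$. Then $J_*$ is the Fisher information per slot about $X^*$. By the H\'ajek-Le~Cam theorem~\cite[Theorem~8.11]{vdV}, no estimator, centralized or not, has local asymptotic minimax risk below $\tr J_*^{-1}$ for the loss $t|\widehat X-X^*|^2$. Corollary~\ref{eff} matches this bound when the edges use efficient scalar estimates. For Gaussian errors, sample means satisfy all its hypotheses.

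{\bf Bias.} Part (b) assumes nothing about $\zeta(t)$. By the Borel-Cantelli lemma, $\limsup|\widehat X(t)-X^*|$ is a.s. at most a constant times $\limsup|\zeta(t)|$. A persistent ranging bias therefore causes at most a proportional error, with no smallness condition such as (D2) of~\cite{KKM}.

{\bf Transient.} For the triangulated networks of~\cite{KKM} with all $d_e>0$, Lemma~\ref{barylem} verifies every hypothesis of parts (b) and (c) and gives $|\omega|\leq K$. So $K_*$ is polynomial in $\nu$ alone. By Proposition~\ref{np}, this cannot hold for all the networks in part (b) unless $\mathrm{NP}=\mathrm{RP}$.

\section{Conclusions}\label{sec6}
Exact distributed localization in random environments requires only that the distances determine the locations. When the Fisher information is nonsingular, the centralized Cram\'er-Rao bound is attained asymptotically as well. Learning the weights, in place of computing barycentric coordinates, gives a polynomial transient on all strongly localizable networks, with memory proportional to the number of neighbors. The degree of this polynomial is large. We chose the exponents to keep the proofs short and have not tested the algorithm numerically. The best possible transient remains open.

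\appendices
\section{Barycentric Networks}\label{bary}
Barycentric methods solve a linear system $\sum_ka_kx_k=0$, with one equation for each row $a$ of a matrix $H$ whose columns are indexed by $\Theta$. Each row satisfies $\sum_ka_k=0$ and $\sum_ka_kx_k^*=0$, and any two nodes in its support are neighbors or are both anchors. Let $H_\Omega$ consist of the sensor columns. For DILOC, $H_\Omega=I-P$, where $P\geq0$ holds the barycentric coordinates $a_{lk}$ with $l,k\in\Omega$. The first part of the next lemma uses the familiar device of adding stresses supported on cliques; see, e.g.,~\cite{JM}.

\begin{lem}\label{barylem}
If $H_\Omega^TH_\Omega\succeq\varsigma^2I$ with $\varsigma>0$, then $\omega_{lk}=-\varsigma^{-2}(H^TH)_{lk}$ is a certificate. A triangulated network with $d_{\min}=\min_ed_e>0$ has a certificate with $|\omega|\leq Kd_{\min}^{-4}$, and its matrix $R$ is injective.
\end{lem}
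\begin{IEEEproof}
Each row satisfies $|\sum_ka_kx_k|^2=-\sum_{j<k}a_ja_k|x_j-x_k|^2$. Subtract the same identity at $X^*$, which cancels the pairs of anchors, and sum over the rows. This gives $\ip\omega{r(X,0)}=\varsigma^{-2}|H_\Omega(X-X^*)|^2$ for all $X$. Comparing the linear and quadratic terms in $X-X^*$ shows that $\omega$ is a certificate.

In a triangulated network, let $f_k=\nu^2-|x_k^*|^2\in[0,\nu^2]$. For each sensor $l$,
\[
f_l-\sum_ka_{lk}f_k=\sum_ka_{lk}|x_k^*-x_l^*|^2\geq d_{\min}^2 .
\]
Hence $(I-P)f_\Omega\geq d_{\min}^2\one$. Multiplying by $P^j$ and summing gives $\sum_{j\geq0}P^j\one\leq(\nu/d_{\min})^2\one$. So $I-P$ is invertible, with $\|(I-P)^{-1}\|\leq\sqrt M(\nu/d_{\min})^2$, and the bound on $\omega$ follows.

Suppose $Rh=0$, and put $h_k=0$ at the anchors. Then $\ip{x_j^*-x_k^*}{h_j-h_k}=0$ for all $j,k$ in the set formed by a sensor and the vertices of its simplex. Let $a$ be the corresponding row, and let $u$ be any vector on this set with zero sum. Multiplying by $u_ja_k$ and summing gives $\ip{\sum_ju_jx_j^*}{\sum_ka_kh_k}=0$. The first factor ranges over $\R^m$, so $\sum_ka_kh_k=0$. Thus $(I-P)h=0$, and $h=0$.
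\end{IEEEproof}

\section{Hardness without a Certificate}\label{hard}
The following is a variant of Saxe's theorem~\cite{Saxe}; see also~\cite{Asp}. We include a proof because we need the solution to be unique and $\nu$ to be polynomially bounded.

\begin{prop}\label{np}
Unless $\mathrm{NP}=\mathrm{RP}$, no randomized algorithm running in time polynomial in $\nu$ finds $X^*$ with error less than $1/2$, with probability at least $1/2$, on all networks of Theorem~\ref{main}(b). This holds even for $m=1$ and exact integer distances.
\end{prop}
\begin{IEEEproof}
Place anchors at $0$ and $1$. Two edges pin a sensor at any other integer. A \emph{switch} of type $(p,p')$ is a sensor joined to the pinned node at $(p+p')/2$ by an edge of length $|p-p'|/2$. It is false at $p$ and true at $p'$. Variables are switches of type $(0,2)$. An edge of length $2$ between two variables makes them opposite, and one from a variable to the anchor $0$ makes it true. In the chains
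\[
(0,2)\overset{1}{\text{---}}(-1,3),\qquad
(0,2)\overset{3}{\text{---}}(3,-1)\overset{10}{\text{---}}(13,9)\overset{12}{\text{---}}(1,-3),
\]
an edge has the indicated length exactly when its two switches have the same truth value.

Given three variables, join a new sensor to a copy of the first of type $(1,-3)$, to the second, and to a copy of the third of type $(-1,3)$, with lengths $1$, $2$, $1$. The outer two edges confine it to $\{-2,0,2\}$. These three positions are feasible exactly when only the first, only the second, or only the third variable is true, respectively. So we can impose ``exactly one of three.'' Imposing it on $(z,p,\neg x)$, $(z,p',\neg y)$, and $(p,p',p'')$, with new variables $p,p',p''$, forces $z=x\wedge y$ and determines $p,p',p''$.

A Boolean circuit thus yields a connected network of linear size whose realizations correspond bijectively to its satisfying inputs. If there is exactly one such input, all sensors are identifiable. The locations are integers of absolute value at most $13$, all $d_e\geq1$, and $R^TR=L(\one)\succeq M^{-2}I$. So $\nu$ is polynomial in the size of the circuit, and rounding an estimate of $X^*$ recovers the input. By the theorem of Valiant and Vazirani~\cite{VV}, finding unique satisfying inputs in randomized polynomial time implies $\mathrm{NP}=\mathrm{RP}$.
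\end{IEEEproof}

\end{document}
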